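# Stable Transient Wormholes with Decaying Energy Flux from a Scalar Field Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct traversable wormholes in general relativity that relax to a stable static state by emitting a decaying radial energy flux. Ditta and Channuie recently proposed such a process, with a prescribed flux and an assumed damping law. We show that their metric has a curvature singularity at the throat, and we derive regular solutions from an action. The matter consists of nine minimally coupled scalar fields, four of them phantom. The final state may be any asymptotically flat spherical wormhole with one nondegenerate throat and a constant redshift function. The nonlinear field equations have an infinite-dimensional family of exact solutions, among them geodesically complete wormholes in closed form whose flux decays exponentially. Under an explicit condition on the couplings, which can always be met, all smooth finite-energy linear perturbations of the final state remain bounded and decay on compact sets. This holds for the coupled Einstein–matter system in every multipole and both parities. Localized perturbations of the closed-form transient solutions of small amplitude cannot grow exponentially.

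## I. Introduction

The study of bridges between asymptotically flat regions goes back to Einstein and Rosen [1]. Ellis [2] and Bronnikov [3] found traversable examples supported by a phantom scalar field, and Morris and Thorne [4] showed that a static traversable throat must violate the null energy condition (NEC). Many sources for such geometries are now known. It has proved much harder to find a source for which a disturbed wormhole returns to equilibrium.

The Ellis–Bronnikov wormholes are unstable [5,6], also when further free massless scalars are added [7]. Instabilities have likewise been found with scalar potentials [8] and with nonlinear electrodynamics [9]. The positive results for smooth classical sources are partial. Bronnikov, Lipatova, Novikov and Shatskiy [10] excluded growing spherical and axial modes for a phantom fluid with a magnetic field, leaving the nonspherical polar modes open. Bronnikov and Ibadov [11] recently found numerically that certain trapped-ghost wormholes have no growing spherical mode, but left open whether general data can be evolved across the zeros of the kinetic term. Nojiri and Nashed [12] argue for stability by imposing constraints that make the scalars nondynamical. Thin-shell [13] and semiclassical [14] wormholes belong to different settings.

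Evolving wormholes are often obtained by inserting a cosmological scale factor into a static metric [15]. Another approach joins static or self-similar regions to Vaidya regions across null shells [16,17]. Ditta and Channuie [18] instead proposed a smooth wormhole whose shape function relaxes under a flux proportional to $e^{-\gamma t}$. They name two limitations: the flux has no Lagrangian origin, and the stability argument rests on a postulated relaxation law. We find a third, namely that the throat is singular.

The present work removes all three. For every static wormhole $f$ in the class defined in Sec. II, which contains all the final states of Ref. [18], and for every rate $\gamma>0$, we give a matter Lagrangian with the following properties.

1. Every solution $w>-1$ of one linear wave equation gives an exact solution $g=(1+w)f$ of the nonlinear field equations. No symmetry of $w$ is required.
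2. This family contains regular, geodesically complete wormholes in closed form, with flux decaying as $e^{-\gamma t}$.
3. All smooth finite-energy linear perturbations of $f$ remain bounded and decay locally.
4. Compactly supported linear perturbations of the closed-form solutions of small amplitude grow in energy at most as a small power of time.

To our knowledge, the third property is the first proof of linear stability in all multipoles for a smooth, asymptotically flat traversable wormhole in general relativity.

Several ingredients are known. Sigma models whose fields serve as coordinates appear in Ref. [19], and Nashed and Nojiri [20] use a Ricci tensor as target metric to realize a given geometry. Kuchař and Torre [21] represent harmonic coordinates and their multipliers by matter fields. The resulting differential operator is DeTurck's [22] (see also Ref. [23]), and the corresponding target metric is a Riemann extension [24]. The mass term is of the type used in Ref. [25], and the scalar potential has the Starobinsky form [26]. Our contribution is the combination of these terms that produces the exact family, together with the stability proof.

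Section II contains the field equations, the exact solutions and the stability analysis. Section III establishes the late-time decay, Sec. IV treats the exotic matter, and Sec. V states the conclusions and limitations.

## II. Field equations for the flux-driven wormhole

We use $G=c=1$ and the signature $(-+++)$. The action is that of Einstein gravity with a minimally coupled sigma model,

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-g^{\mu\nu}\mathcal G_{IJ}(\varphi)\,\partial_\mu\varphi^I\partial_\nu\varphi^J-2V(\varphi)\Big], \tag{1}
$$

and its Einstein equations are

$$
R_{\mu\nu}=\mathcal G_{IJ}\,\partial_\mu\varphi^I\partial_\nu\varphi^J+Vg_{\mu\nu}. \tag{2}
$$

We first explain why the metric of Ref. [18],

$$
ds^2=-dt^2+\frac{dr^2}{1-\beta(r,t)/r}+r^2d\sigma^2, \tag{3}
$$

cannot be kept. Here $d\sigma^2$ is the metric of the unit sphere. The Ricci scalar of (3) is

$$
R=\frac{2\beta_r}{r^2}+\frac{\beta_{tt}}{r-\beta}+\frac{3\beta_t^2}{2(r-\beta)^2}. \tag{4}
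$$

In that model $\beta$ is smooth and $\beta_t$ is a nonzero multiple of $r^{-m}e^{-\gamma t}$. Nothing cancels the double pole, so $R\to+\infty$ at the throat $r=\beta$ at every finite time at which a throat exists. Related singularities are discussed in Ref. [27].

We therefore use a coordinate $x\in\mathbb R$ that crosses the throat. The final state is the manifold $N=\mathbb R\times\Sigma$, with $\Sigma=\mathbb R\times S^2$ and metric

$$
f=-dt^2+dx^2+r(x)^2d\sigma^2 . \tag{5}
$$

Primes and dots denote $\partial_x$ and $\partial_t$. The function $r$ is smooth and positive, and $r'\to\pm1$ as $x\to\pm\infty$. Its only critical point is $x=0$, where $r=r_0$ and $r''>0$. The radial and tangential sectional curvatures

$$
K_1=-\frac{r''}{r},\qquad K_2=\frac{1-r'^2}{r^2}, \tag{6}
$$

and all their $x$-derivatives are assumed to be $O(|x|^{-2-\epsilon})$ for some $\epsilon>0$. The static shape function is $\beta_0=r(1-r'^2)$. The class contains $\beta_0=r_0(r_0/r)^n$ for all $n>0$, and $n=1$ gives the Ellis metric $r^2=x^2+r_0^2$.

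Let $D$, $\bar\Gamma$ and $\bar R_{AB}$ be the covariant derivative, Christoffel symbols and Ricci tensor of $f$. The nine scalars $\varphi^I=(X^A,q_A,\chi)$ take values in $T^*N\times\mathbb R$, where $X^A$ are coordinates on $N$ and $q_A$ are the fiber coordinates. We choose

$$
\begin{aligned}
\mathcal G={}&\big(dq_A-\bar\Gamma^C_{AB}\,q_C\,dX^B\big)dX^A-\tfrac12\big(q_A\,dX^A\big)^2\\
&+\big(\bar R_{AB}+\tfrac12Uf_{AB}\big)dX^AdX^B+d\chi^2,
\end{aligned} \tag{7}
$$

$$
V=\tfrac12U\big(e^{-2\chi}-2e^{-\chi}\big). \tag{8}
$$

Products of differentials are symmetrized, and $U$ is a function of the radial field $X^1$, fixed below. No coefficient depends on $X^0$, so no time evolution is written into the Lagrangian.

The $qq$ block of $\mathcal G$ vanishes and its $qX$ block is one half of the identity. Hence $\mathcal G$ is everywhere nondegenerate, with five positive and four negative directions. All nine scalars obey wave equations whose characteristics are the light cones of $g$.

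In all configurations considered here, $X$ is a diffeomorphism onto $N$, and we use the $X^A$ as spacetime coordinates. This fixes the gauge completely. Define

$$
W^\lambda=g^{\alpha\beta}\big(\Gamma^\lambda_{\alpha\beta}-\bar\Gamma^\lambda_{\alpha\beta}\big),\qquad W_\mu=g_{\mu\lambda}W^\lambda . \tag{9}
$$

The $q$-dependent part of the kinetic term is $g^{\mu\nu}(D_\mu q_\nu-\frac12q_\mu q_\nu)$. Its first term equals $W^\mu q_\mu$ plus a divergence, so variation of $q$ gives $q_\mu=W_\mu$. Equation (2) and the $\chi$ equation become

$$
R_{\mu\nu}-D_{(\mu}W_{\nu)}+\tfrac12W_\mu W_\nu
=\bar R_{\mu\nu}+\partial_\mu\chi\,\partial_\nu\chi+\tfrac12Uf_{\mu\nu}+Vg_{\mu\nu}, \tag{10}
$$

$$
\Box_g\chi=U\big(e^{-\chi}-e^{-2\chi}\big). \tag{11}
$$

The $X^A$ equations follow from these. If $\mathcal E_I$ are the Euler–Lagrange expressions of the scalars, the Einstein equations and the Bianchi identity give $\mathcal E_I\partial_\mu\varphi^I=0$. The $q$ and $\chi$ expressions already vanish, and $\partial_\mu X^A$ is invertible.

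Thus (10) and (11) are the complete field equations. In particular, $W_\mu$ is a matter field and is not required to vanish. The term $D_{(\mu}W_{\nu)}$ cancels all second derivatives in $R_{\mu\nu}$ except the wave operator [22]. For $u=(g-f,\chi)$ the system therefore has the form

$$
g^{\alpha\beta}D_\alpha D_\beta u=\mathcal B(u)(Du,Du)+\mathcal C(x,u), \tag{12}
$$

where $\mathcal B$ and $\mathcal C$ are smooth in $u$, and $\mathcal C$ is linear in $U$ and in the curvature of $f$. Since $V=-U/2$ at $\chi=0$, the static wormhole $g=f$, $q=\chi=0$ is a solution for every $U$.

### A. Exact transient solutions

Consider the ansatz

$$
g=\Omega f,\qquad \chi=\ln\Omega,\qquad \Omega=1+w>0 . \tag{13}
$$

The conformal transformation formulas give $W_\mu=-\partial_\mu\chi$, $\Box_g\chi=\Omega^{-2}\Box_f\Omega$ and

$$
R_{\mu\nu}=\bar R_{\mu\nu}-D_\mu D_\nu\chi+\tfrac12\partial_\mu\chi\,\partial_\nu\chi-\frac{\Box_f\Omega}{2\Omega}f_{\mu\nu}. \tag{14}
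$$

In Eq. (10) the terms $\bar R_{\mu\nu}$, $D_\mu D_\nu\chi$ and $\partial_\mu\chi\,\partial_\nu\chi$ all cancel. The remaining multiple of $f_{\mu\nu}$, and Eq. (11), read

$$
-\frac{\Box_f\Omega}{2\Omega}=\frac U2\Big(\frac1\Omega-1\Big),\qquad
\frac{\Box_f\Omega}{\Omega^2}=U\,\frac{\Omega-1}{\Omega^2}.
$$

Both are equivalent to the linear equation

$$
\Box_fw=Uw . \tag{15}
$$

Every solution $w>-1$ of (15) therefore gives an exact solution of the Einstein–matter system.

We now fix the coupling function in terms of two constants $\gamma>0$ and $\omega\ge0$:

$$
U=P-\frac{r''}{r},\qquad P(x)=\frac{\gamma^2+\omega^2}{\cosh^2 2\gamma x}. \tag{16}
$$

For $w=\psi(t,x)/r$, Eq. (15) becomes the Pöschl–Teller wave equation

$$
\ddot\psi-\psi''+P\psi=0 . \tag{17}
$$

This equation is known to be solvable [28], and the solutions we need correspond to plane waves and propagators on two-dimensional de Sitter space [29]. To verify them directly, put

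$$
Z=c_1\frac{\cosh2\gamma t}{\cosh2\gamma x}+c_2\tanh2\gamma x,\qquad \nu=\frac{\gamma+i\omega}{2\gamma}.
$$

Differentiation gives

$$
Z''-\ddot Z=-\frac{8\gamma^2Z}{\cosh^22\gamma x},\qquad
Z'^2-\dot Z^2=\frac{4\gamma^2(c_1^2+c_2^2-Z^2)}{\cosh^22\gamma x}.
$$

Since $4\gamma^2\nu(1-\nu)=\gamma^2+\omega^2$, a function $Y(Z)$ solves (17) if

$$
(c_1^2+c_2^2-Z^2)Y_{ZZ}-2ZY_Z=\nu(1-\nu)Y . \tag{18}
$$

For $(c_1,c_2)=(1,i)$ this is satisfied by $Y=Z^{-\nu}$. With a complex amplitude $\eta$, we obtain the transient wormhole

$$
\boxed{\;
\begin{gathered}
ds^2=\Big(1+\frac{\psi}{r}\Big)\big(-dt^2+dx^2+r^2d\sigma^2\big),\\
\psi=\operatorname{Re}\big(\eta z^{-\nu}\big),\qquad
z=\frac{\cosh2\gamma t+i\sinh2\gamma x}{\cosh2\gamma x}.
\end{gathered}\;} \tag{19}
$$

It is momentarily at rest at $t=0$.

The principal power is smooth because $\operatorname{Re}z>0$. Moreover, $|z|\ge\max\{1,\frac12e^{2\gamma(|t|-|x|)}\}$, and each derivative of $z$ is bounded by a constant times $|z|$. Hence, for derivatives of any order $k\ge0$,

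$$
|\partial^k\psi|\le C_k|\eta|\min\{1,e^{-\gamma(|t|-|x|)}\}. \tag{20}
$$

We also have $|\psi|\le|\eta|e^{\pi\omega/4\gamma}$, and we assume $|\eta|<r_0e^{-\pi\omega/4\gamma}$ from now on. Then $\Omega$ lies between two positive constants, and the curvature is bounded everywhere. On each time slice $g-f=O(1/r)$, so both ends are asymptotically flat. The causal structure is that of $f$. The spacetime is thus globally hyperbolic, has no event horizon, and can be crossed in both directions at all times.

The spacetime is also geodesically complete. Along a geodesic with affine parameter $\lambda$ and tangent of squared norm $\varepsilon$,

$$
\frac{d}{d\lambda}\Big(\Omega\frac{dt}{d\lambda}\Big)=-\frac\varepsilon2\,\dot\chi .
$$

The right side is bounded, so $dt/d\lambda$ is bounded on finite $\lambda$ intervals. The normalization of the tangent then bounds the spatial velocity. As $\Sigma$ is complete, the geodesic extends to all $\lambda$.

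To locate the throat, let $\hat r=r\sqrt\Omega$ be the areal radius. Along a line $t=t_0+vx$ with $|v|\le1$,

$$
\frac{d\hat r^2}{dx}=(2r+\psi)\Big[r'+\frac{r}{2r+\psi}\frac{d\psi}{dx}\Big]. \tag{21}
$$

By (20), the second term in the bracket and its derivative are uniformly $O(|\eta|)$. Near $x=0$ we have $r''>0$, and elsewhere $|r'|$ is bounded away from zero. For small $|\eta|$ the bracket therefore has exactly one zero, at which its derivative is positive. Every time slice and every radial light ray has a single throat, and that throat satisfies the strict flaring-out condition.

### B. Radial flux carried by the scalar fields

Observers at fixed $x$ measure an energy flux $J=-T_{tx}/\Omega$ in the direction of increasing $x$. From (14),

$$
J=\frac1{8\pi\Omega}\Big(\dot\chi'-\tfrac12\dot\chi\chi'\Big). \tag{22}
$$

The time-dependent shape function is defined invariantly as twice the Misner–Sharp mass,

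$$
\beta=\hat r\big(1-g^{\mu\nu}\partial_\mu\hat r\,\partial_\nu\hat r\big)
=\hat r\Big[1-\big(r'+\tfrac12r\chi'\big)^2+\tfrac14r^2\dot\chi^2\Big]. \tag{23}
$$

Both quantities are smooth across the throat. On a minimal sphere whose area is changing, the gradient of $\hat r$ is timelike and $\beta>\hat r$. The ansatz (3) cannot represent such a sphere.

At fixed $t$ and $x\to\pm\infty$, the function $\psi$ converges exponentially to $\psi_\pm=\operatorname{Re}(\eta e^{\mp i\pi\nu/2})$, and its derivatives vanish exponentially. Equation (23) then gives $\beta-\beta_0\to\psi_\pm$. At fixed $x$ and $t\to\infty$, Eq. (20) gives $\beta\to\beta_0$. The net mass that leaves through each end during $t\ge0$ is therefore

$$
\Delta M_\pm=\tfrac12\operatorname{Re}\big(\eta e^{\mp i\pi\nu/2}\big). \tag{24}
$$

### C. Stability under general linear perturbations

Consider an arbitrary linear perturbation of the static solution. The variables $h=\delta g-\mathcal L_{\delta X}f$ and $\delta\chi$ are gauge invariant, and

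$$
\delta q_\nu=\delta W_\nu=D^\mu h_{\mu\nu}-\tfrac12D_\nu h^\mu{}_\mu .
$$

The variation of the Ricci tensor is $\delta R_{\mu\nu}=\frac12\Delta_Lh_{\mu\nu}+D_{(\mu}\delta W_{\nu)}$, with the Lichnerowicz operator

$$
\Delta_Lh_{\mu\nu}=-D^\alpha D_\alpha h_{\mu\nu}-2\bar R_{\mu\alpha\nu\beta}h^{\alpha\beta}+2\bar R_{\alpha(\mu}h^\alpha{}_{\nu)} .
$$

Since $V=-U/2$ and $\partial_\chi V=0$ at $\chi=0$, Eqs. (10) and (11) linearize to

$$
(\Delta_L+U)h=0,\qquad(-\Box_f+U)\,\delta\chi=0 . \tag{25}
$$

These are all the perturbation equations, and their coefficients are regular at the throat.

Because $f$ is a product metric, the fields $\Psi=(\delta\chi,h_{tt},h_{ti},h_{ij})$ evolve as two scalars, a covector and a symmetric tensor on $\Sigma$:

$$
\ddot\Psi+H\Psi=0,\qquad H=-\nabla^i\nabla_i+\mathcal R+U . \tag{26}
$$

Here $\nabla$ is the connection of $\Sigma$ and $\mathcal R$ is the algebraic curvature term. We use the positive definite Riemannian norm on each of the four fields. As $\Sigma$ is complete and $\mathcal R+U$ is bounded and symmetric, $H$ is self-adjoint in $L^2(\Sigma)$.

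The operator $\mathcal R$ vanishes on scalars and is the Ricci tensor on covectors. For $h_{ij}$, take an orthonormal eigenframe with eigenvalues $\lambda_i$ and sectional curvatures $K_{ij}$. Then

$$
\langle h,\mathcal Rh\rangle=2\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2,\qquad
\sum_{i<j}(\lambda_i-\lambda_j)^2\le3|h|^2 .
$$

Every sectional curvature of $\Sigma$ lies between $K_1$ and $K_2$. On all four fields, therefore,

$$
\mathcal R\ge-Q,\qquad Q=6\max\{0,-K_1,-K_2\}. \tag{27}
$$

Equation (26) conserves $E=\|\dot\Psi\|^2+\|H^{1/2}\Psi\|^2$, where the last term stands for the quadratic form of $H$. Put $F=r\Psi$, with components in an orthonormal frame parallel along radial lines. Integration by parts gives

$$
\int|\Psi'|^2r^2dx=\int\Big(|F'|^2+\frac{r''}{r}|F|^2\Big)dx .
$$

With $\nabla_\perp$ the angular part of $\nabla$ and $dS$ the area element of the unit sphere, it follows that

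$$
E\ge\int\Big[|\dot F|^2+|F'|^2+|\nabla_\perp F|^2+(P-Q)|F|^2\Big]dx\,dS . \tag{28}
$$

For any length $a>0$, expanding $\int|F'-bF|^2dx\ge0$ with $b=x/[2(x^2+a^2)]$ gives the Hardy inequality

$$
\int|F'|^2dx\ge\int\frac{x^2-2a^2}{4(x^2+a^2)^2}\,|F|^2dx .
$$

We apply it to one half of the $|F'|^2$ term in (28) and require that, for some $a$,

$$
\boxed{\;P(x)-Q(x)+\frac{x^2-2a^2}{8(x^2+a^2)^2}>0\quad\text{for all }x.\;} \tag{29}
$$

The left side is asymptotic to $1/(8x^2)$, so under this condition it exceeds a positive multiple of $r^{-2}$. Consequently, for some $c>0$,

$$
E\ge c\Big(\|\dot\Psi\|^2+\|\nabla\Psi\|^2+\|\Psi/r\|^2\Big). \tag{30}
$$

The inequality extends by density from compactly supported fields to all fields for which the right side is finite. The constant does not depend on the multipole order. Note that $E$ is a different conserved quantity from the canonical energy, which is indefinite because of the phantom fields.

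By *smooth finite-energy data* we mean that $\Psi/r$, $\nabla^{k+1}\Psi$ and $\nabla^k\dot\Psi$ are initially in $L^2$ for all $k\ge0$. This allows $1/r$ tails and changes of the throat radius. Applying (30) to the time derivatives of $\Psi$ bounds $H^j\Psi=(-1)^j\partial_t^{2j}\Psi$ in $L^2$ for every $j\ge1$. The Sobolev inequality bounds $\Psi$ in $L^6$. Interior elliptic estimates on balls of a fixed radius, which are uniform because $\Sigma$ has bounded geometry, then give

$$
\sup_{t\in\mathbb R}\ \sup_\Sigma|\partial_t^j\nabla^k\Psi|<\infty\qquad\text{for all } j,k\ge0, \tag{31}
$$

with bounds linear in the norms of the data. **Condition (29) thus makes the static wormhole linearly stable in every multipole.**

For any metric (5) in our class and any $\gamma>0$, condition (29) holds for all sufficiently large $\omega$. Indeed, $Q=o(x^{-2})$, so the sum of its last two terms is positive outside a bounded interval. On that interval $P\to\infty$ uniformly as $\omega\to\infty$.

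For the Ellis metric, take $a=r_0$. Then $Q=6r_0^2/r^4$, and (29) reads $P>(50r_0^2-x^2)/(8r^4)$. Since $\cosh(y/2)\le1+y^2$ for $y^2\le50$, it suffices that

$$
0<\gamma r_0\le\tfrac14,\qquad \omega r_0\ge\tfrac52 . \tag{32}
$$

The nonoscillating case $\omega=0$ is also available for steep power laws. Let $\beta_0=r_0(r_0/r)^n$ and $p=n+1\ge2$. Integrating $r''=p(1-r'^2)/(2r)$ with $r\le r_0+|x|$ gives $1-r'^2\le4(1+|x|/r_0)^{-p}$. With $a=r_0/p$ and $y=|x|/a$, this yields

$$
a^2Q\le\frac{12}{p}\,(1+y/2)^{-2}.
$$

Choose $\gamma=3/(5a)$. The other two terms of (29), multiplied by $a^2$, form a function of $y$ that is independent of $p$ and asymptotic to $1/(8y^2)$. It is positive because $\cosh(6y/5)\le1+y^2$ for $y^2\le2$. Hence (29) holds for all large $n$.

Finally, we perturb the transient solution (19) itself, assuming (29) and small $|\eta|$. Linearize (12) about it, with $\Psi=\delta u$, and multiply by $\Omega$. The principal part is again $D^\alpha D_\alpha$, and

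$$
|\ddot\Psi+H\Psi|\le C\big(|w|+|Dw|+|D^2w|\big)\big(|D\Psi|+|\Psi|\big). \tag{33}
$$

Data supported in $|x|\le L$ remain supported in $|x|\le t+L$ for $t\ge0$. In that region set $s=t+L+r_0-|x|\ge r_0$. Equation (20) bounds the first bracket in (33) by $C|\eta|/(rs^2)$. Since $rs\ge c(t+r_0)$, it is at most $C|\eta|/[(t+r_0)s]$, with constants that now depend on $L$.

On each half-line $F$ vanishes at $s=r_0$, so the one-dimensional Hardy inequality gives

$$
\|\Psi/s\|^2\le4\int|F'|^2dx\,dS\le8E .
$$

Thus $\dot E=2\langle\dot\Psi,\ddot\Psi+H\Psi\rangle\le C|\eta|E/(t+r_0)$, and

$$
E(t)\le E(0)\,(1+t/r_0)^{C|\eta|}. \tag{34}
$$

No perturbation with compactly supported data grows exponentially.

## III. Late-time relaxation

At fixed $x$, Eq. (19) gives $z^{-\nu}=(2\cosh2\gamma x)^\nu e^{-(\gamma+i\omega)t}[1+O(e^{-2\gamma t})]$. Equations (22) and (23) then yield $\beta=\beta_0+O(e^{-\gamma t})$ and

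$$
J=-\frac{e^{-\gamma t}}{8\pi}\operatorname{Re}\Big[\eta(\gamma+i\omega)e^{-i\omega t}\,\frac{d}{dx}\frac{(2\cosh2\gamma x)^\nu}{r}\Big]+O(e^{-2\gamma t}). \tag{35}
$$

For $\omega=0$ the leading term is a separable exponential flux of the kind postulated in Ref. [18]. For $\omega>0$ it is a damped oscillation. In both cases the rate is fixed by the Lagrangian.

The exponential decay is not special to (19). For $c_1=\operatorname{sech}2\gamma y$ and $c_2=\tanh2\gamma y$, Eq. (18) is Legendre's equation, and $Z=1$ on $t=|x-y|$. The Legendre function $\mathsf P_{-\nu}(Z)$ is therefore the Riemann function of (17), whose general solution is

$$
\psi=\mathcal K_t[\dot\psi|_{t=0}]+\partial_t\mathcal K_t[\psi|_{t=0}],\qquad
\mathcal K_t[\phi](x)=\frac12\int_{x-t}^{x+t}\mathsf P_{-\nu}(Z)\,\phi(y)\,dy . \tag{36}
$$

For $\omega>0$ one has $(Z\partial_Z)^k\mathsf P_{-\nu}=O(Z^{-1/2})$ as $Z\to\infty$, and $Z$ grows as $e^{2\gamma t}$ for bounded $x$ and $y$. Every spherical solution (13) with smooth compactly supported data for $w$ thus approaches $f$ as $O(e^{-\gamma t})$ on compact sets. The only restriction on its amplitude is $\Omega>0$.

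We next show that, under (29), general linear perturbations decay. The operator $H$ commutes with rotations. On fields $F=r\Psi$ of total angular momentum $\ell$ it acts as $-\partial_x^2+\mathcal V_\ell(x)$, where $\mathcal V_\ell$ is a finite Hermitian matrix of size $O(r^{-2})$. Since $\mathcal V_\ell$ is integrable, the usual Volterra equations define matrix Jost solutions $F_\pm\sim e^{\pm ikx}\mathbb 1$ as $x\to\pm\infty$. They are continuous in $k$ for $\operatorname{Im}k\ge0$, $k\ne0$.

For real $k\neq0$, the columns of $F_+$ and $F_-$ together are linearly independent solutions. Otherwise some nonzero solution would behave as $A_\pm e^{\pm ikx}$ at the two ends. Its conserved current $\operatorname{Im}(F^\dagger F')$ would equal both $k|A_+|^2$ and $-k|A_-|^2$, which forces $A_\pm=0$.

The Green function built from $F_\pm$ therefore extends continuously to $k^2>0$. A self-adjoint operator has purely absolutely continuous spectrum on an interval if its resolvent matrix elements stay bounded up to that interval for a dense set of vectors [30]. This applies here on every compact subinterval of $(0,\infty)$. Inequality (30) excludes negative spectrum and a zero eigenvalue. Summing over $\ell$, we conclude that $H$ has purely absolutely continuous spectrum.

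By the spectral theorem and the Riemann–Lebesgue lemma,

$$
H^{1/2}\Psi(t)=\cos\big(tH^{1/2}\big)H^{1/2}\Psi(0)+\sin\big(tH^{1/2}\big)\dot\Psi(0)
$$

tends weakly to zero in $L^2$. By (30), pairing with a test field is continuous in the norm $\|H^{1/2}\Psi\|$, so $\Psi(t)\to0$ as a distribution. The bounds (31) and the Arzelà–Ascoli theorem improve this to

$$
\Psi(t)\longrightarrow0\quad\text{in } C^k \text{ on every compact set, for every } k . \tag{37}
$$

**The static wormhole is therefore linearly asymptotically stable.** The damping comes from the escape of waves through the two ends, and no dissipative law is assumed.

This also has a nonlinear consequence, because the exact equation (15) coincides with the equation for $\delta\chi$. By (31), small smooth finite-energy data for $w$, with no symmetry, keep $\Omega$ positive for all time. By (37), each of the resulting exact spacetimes converges locally to $f$.

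## IV. Exotic matter and energy conditions during relaxation

Let $\rho$ and $p_r$ be the density and radial pressure seen by observers at fixed $x$. Contracting (14) with the null vectors $\partial_\pm=\partial_t\pm\partial_x$ gives

$$
8\pi\Omega\,(\rho+p_r\mp2J)=-\frac{2r''}{r}-\partial_\pm^2\chi+\tfrac12(\partial_\pm\chi)^2 . \tag{38}
$$

Along a radial light ray with affine tangent $k^\mu$, the Raychaudhuri equation reads $8\pi T_{\mu\nu}k^\mu k^\nu=-(2/\hat r)\,d^2\hat r/d\lambda^2$. The NEC is thus violated at each minimum found from (21), in agreement with the general theorem of Ref. [31]. By (2), a target metric with a negative direction is unavoidable in any wormhole model of the form (1).

The amount of exotic matter in $0\le x\le L$ can be measured by the volume integral of Ref. [32]. For the solution (19), Eqs. (20) and (38) give

$$
\mathcal I(t)=\int_0^L(\rho+p_r)\,4\pi\hat r^2\hat r'\,dx=-\int_0^Lrr'r''\,dx+O(e^{-\gamma t}). \tag{39}
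$$

For the power-law shape functions the limit is

$$
\mathcal I(\infty)=-\frac{n+1}{2n}\,r_0\Big[1-\Big(\frac{r_0}{r(L)}\Big)^n\Big], \tag{40}
$$

which stays finite as $L\to\infty$. The function $U$ cancels from the static stress tensor. Increasing $\omega$ to reach stability therefore leaves the exotic matter content of the final state unchanged.

## V. Conclusion

We have realized flux-driven wormhole relaxation in Einstein gravity with an explicit, minimally coupled matter Lagrangian. The solutions (19) are regular and geodesically complete, and their exponentially decaying flux follows from the field equations. Every final geometry of Ref. [18], including the Ellis metric, can be made linearly asymptotically stable against spherical, axial and polar perturbations together.

The limits of the result are as follows.

- Nonlinear convergence is proved only within the family (13). Outside it, we have proved linear decay about the static state and the weaker bound (34) about the transient states. Full nonlinear stability remains open.
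- The Lagrangian is designed for the chosen final geometry and contains four phantom fields. The results are classical and do not address quantum stability.
- The fields $X^A$ do not tend to constants at infinity. Inside the outgoing pulse the flux (22) is of order $1/r$, although the net mass loss (24) is finite.
- The stability proof uses the constant redshift function of the final state, which makes $H$ self-adjoint in a positive definite norm.

The reduction to Eq. (15) uses no special property of $f$, so it also gives exact time-dependent solutions about rotating wormholes and about wormholes with a varying redshift function. Whether those backgrounds can be stabilized in the same way is left open.
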